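\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Osh}{\mathcal{O}^{\mathrm{sh}}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\title{Simple tensor products in category $\mathcal{O}$ and the excess of a tensor product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a product of simple modules in the Borel or the shifted category $\OO$ of an untwisted quantum affine algebra is simple if and only if the products of all pairs are simple. We also bound the failure of simplicity, and in the finite-dimensional case the failure of cyclicity, in terms of the $q$-characters of products of two factors.
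\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a quantum affine algebra $\U=\U_q(\g)$, with $q\in\CC^*$ of infinite order, and write $\F$ for its category of finite-dimensional modules. Hernandez's criterion \cite{H1,H2} says that the simplicity of a tensor product of simple objects of $\F$ can be tested on pairs of factors. For untwisted $\g$, the simple objects of $\F$ also belong to two larger categories, in which most simple objects are infinite-dimensional. These are the category $\OO$ of the Borel subalgebra \cite{HJ}, which has a tensor product, and the category $\Osh$ of the shifted quantum affine algebras \cite{H3}, which has a fusion product. Our first result extends the criterion to both.

\begin{thm}\label{main}
Let $\g$ be untwisted and let $S_1,\dots,S_N$ be simple objects of $\OO$ (resp. $\Osh$). Their tensor product (resp. fusion product) is simple if and only if the product of $S_i$ and $S_j$ is simple whenever $i<j$.
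\end{thm}

Our other results show that the pairs still control the product when it is not simple. They give new information already in $\F$.

For a simple module $S=L(\psi)$ in $\F$ or $\Osh$, let $\chi(S)=\chi(\psi)=\psi^{-1}\chi_q(S)$ be its normalized $q$-character. It is a series with constant term $1$ in the variables $A_{i,a}^{-1}$, $(i,a)\in I\times\CC^*$. For $S_j=L(\psi_j)$ we define the {\it excess}
$$\delta(S_1,\dots,S_N)=\chi(\psi_1)\cdots\chi(\psi_N)-\chi(\psi_1\cdots\psi_N).$$
Its coefficients are non-negative, and it is zero exactly when the product of the $S_j$ is simple. For $\Omega\subset I\times\CC^*$, let $f\mapsto f|_\Omega$ be the ring morphism which sets $A_{i,a}^{-1}=0$ for all $(i,a)\notin\Omega$.

\begin{thm}\label{local}
Let $\g$ be untwisted, let $S_1,\dots,S_N$ be simple objects of $\Osh$ (for instance of $\F$), and let $\Omega$ be any subset of $I\times\CC^*$. Then $\delta(S_1,\dots,S_N)|_\Omega=0$ if and only if $\delta(S_i,S_j)|_\Omega=0$ whenever $i<j$.
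\end{thm}

The main theorem of \cite{H1}, for untwisted $\g$, is the case where the $S_j$ are in $\F$ and $\Omega=I\times\CC^*$.

Next we bound the coefficients of the excess. When the $S_j$ are in $\F$, let $\gamma(S_1,\dots,S_N)$ be the $q$-character, divided by $\psi_1\cdots\psi_N$, of the quotient of $S_1\otimes\cdots\otimes S_N$ by the submodule generated by its highest weight vector. It is zero exactly when the tensor product is {\it cyclic}. All inequalities between series are meant coefficientwise.

\begin{thm}\label{ineq}
Let $S_1,\dots,S_N$ $(N\geq2)$ be simple objects of $\F$, with $\g$ arbitrary, or of $\Osh$, with $\g$ untwisted. Put $P=\chi(S_1)\cdots\chi(S_N)$. Then $\delta(S_1,\dots,S_N)\geq\delta(S_i,S_j)$ for all $i<j$, and
\begin{equation}\label{ineqd}
\delta(S_1,\dots,S_N)\leq P\Big(3\sum_{i<j}\delta(S_i,S_j)+2\sum_{k\geq3}\delta(S_k,S_k)\Big).
\end{equation}
In $\F$ we also have
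\begin{equation}\label{ineqg}
\gamma(S_1,\dots,S_N)\leq P\Big(\sum_{i<j}\gamma(S_i,S_j)+\sum_{k\geq3}\gamma(S_k,S_k)\Big).
\end{equation}
\end{thm}

A simple module $S$ is {\it real} if $\delta(S,S)=0$. For real factors the sums over $k$ disappear, and the pairs determine the highest constituents that prevent the product from being simple.

\begin{cor}\label{first}
In Theorem \ref{ineq}, suppose that at most two of the $S_j=L(\psi_j)$ are not real. For a monomial $A\neq1$ in the $A_{i,a}^{-1}$, let $c(A)$ be the multiplicity of $L(\psi_1\cdots\psi_NA)$ in the product of all the factors, and let $c_{ij}(A)$ be that of $L(\psi_i\psi_jA)$ in the product of $S_i$ and $S_j$. Then the sets
$$\{A\mid c(A)\neq0\}\qquad\text{and}\qquad\bigcup_{i<j}\{A\mid c_{ij}(A)\neq0\}$$
have the same minimal elements for divisibility. For such a minimal $A$,
$$\max_{i<j}c_{ij}(A)\leq c(A)\leq3\sum_{i<j}c_{ij}(A).$$
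\end{cor}

The closest earlier results that we know are the following.

\begin{itemize}
\item The pairwise criterion in $\F$ is the subject of \cite{H1} for simplicity and of \cite{H2} for cyclicity. Neither theorem bounds the failure of these properties.

\item Gurevich and M\'inguez \cite{GM} obtain both criteria for $p$-adic general linear groups when at most two factors are not real. They use the method of Kang, Kashiwara, Kim and Oh \cite{KKKO}.

\item In $\OO$, products of prefundamental modules of the same sign are simple \cite{FH}. The category $\Osh$ for $\widehat{\mathfrak{sl}}_2$ is treated in \cite{GHL}.

\item For simply-laced shifted Yangians, \cite{KLLPW} gives sufficient conditions for the simplicity of a product of two simple modules in category $\OO$.
\end{itemize}

Theorems \ref{main} and \ref{local} use the finite-dimensional criterion as an input (Theorem \ref{her} below). Theorem \ref{ineq} and Corollary \ref{first} do not use it.

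The proof of Theorem \ref{ineq} starts from an idea of \cite{KKKO}, which is to move an extra copy of one factor through the product by means of $R$-matrices. In our situation these $R$-matrices have poles and the factor need not be real. We restrict them to sublattices on which both difficulties disappear, and we measure what is lost by a $q$-character. The passage to $\Osh$ rests on the fact that the truncation to a finite set $\Omega$ of a simplicity problem in $\Osh$ is equivalent to an untruncated problem in $\F$ (Proposition \ref{transfer}).

Section \ref{rem} collects the results that we quote. In Section \ref{lat} we prove the upper bounds in $\F$. Section \ref{red} contains the reduction from $\Osh$ to $\F$. The proofs are completed in Section \ref{end}, and Section \ref{disc} contains some comments.

\section{Representations of quantum affine algebras}\label{rem}

\subsection{} We follow the conventions of \cite[Sections 2--4]{H1}, where the facts in this subsection are stated for all types (see also \cite{FR,FM}). Modules in $\F$ are of type $1$, and $I$ is the set of nodes of the underlying finite Dynkin diagram. We have $\U=\U^-\U^0\U^+$, where $\U^\pm$ is generated by the Drinfeld generators $x_{i,r}^\pm$ and $\U^0$ is the loop Cartan subalgebra.

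A module $V$ in $\F$ is the direct sum of its $l$-weight spaces $V_m$, where $m$ runs over Laurent monomials in variables $Y_{i,a}$. The $q$-character $\chi_q(V)=\sum\dim(V_m)m$ defines an injective ring morphism on the Grothendieck ring. That ring is commutative and is generated by the fundamental modules. The simple objects are the $L(m)$ with $m$ dominant. Let $\A$ be the free commutative monoid generated by the monomials $A_{i,a}^{-1}$. Then $\chi(m)=m^{-1}\chi_q(L(m))$ is a sum of elements of $\A$ with constant term $1$. For $A\in\A$ we write $\supp A$ for the set of $(i,a)$ such that $A_{i,a}^{-1}$ divides $A$.

Let $v$ be a highest weight vector of $S=L(m)$ and let $V$ be in $\F$. The coproduct formulas recalled in \cite[Theorem 3.1]{H1} give
\begin{equation}\label{cop}
x_{i,r}^+(w\otimes v)=(x_{i,r}^+w)\otimes v\quad(w\in V),\qquad V_n\otimes v\subset(V\otimes S)_{nm}.
\end{equation}

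The next statement is the main theorem of \cite{H1}. It is derived again in \cite{H2} from Theorem 1.1 of that paper (see Section \ref{disc}).

\begin{thm}[Hernandez]\label{her}
If $S_1,\dots,S_N$ are simple objects of $\F$ and $S_i\otimes S_j$ is simple for all $i<j$, then $S_1\otimes\cdots\otimes S_N$ is simple.
\end{thm}

\subsection{} Let $T=S_1\otimes\cdots\otimes S_N$ with $S_j=L(m_j)$ in $\F$, and put $m=m_1\cdots m_N$. The weight space of $T$ of highest weight is a line, which we call the {\it top}. Let $C(T)$ be the submodule generated by the top. Let $K(T)$ be the largest submodule contained in the sum of the other weight spaces. We put
$$\gamma(S_1,\dots,S_N)=m^{-1}\chi_q(T/C(T)),\qquad\kappa(S_1,\dots,S_N)=m^{-1}\chi_q(K(T)).$$
We have $C(T)/(C(T)\cap K(T))\cong L(m)$, and $L(m)$ is not a constituent of $K(T)$. Hence
\begin{equation}\label{three}
\delta=\gamma+m^{-1}\chi_q(C(T)\cap K(T)),\qquad\gamma\leq\delta,\qquad\kappa\leq\delta,\qquad\delta\leq\gamma+\kappa.
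\end{equation}

\begin{lem}\label{dual}
We have $\gamma(S_1,\dots,S_N)=\kappa(S_N,\dots,S_1)$.
\end{lem}

\begin{proof}
In the notation of \cite{AK,Ka}, the dual of the fundamental module $V(\varpi_i)_a$ is $V(\varpi_{i^*})_{ca}$, where $i\mapsto i^*$ is the diagram involution given by $-w_0$ and $c$ does not depend on $i$ or $a$. Permuting the Chevalley generators by this involution (with $0^*=0$) and rescaling $x_0^\pm$ are Hopf automorphisms of $\U$. Composing duality with the corresponding pullbacks, we get an exact anti-equivalence $D$ of $\F$ which reverses tensor products and fixes each fundamental module.

So $D$ is the identity on the Grothendieck ring. It preserves $q$-characters and fixes simple modules, and $DT\cong S_N\otimes\cdots\otimes S_1$. Now $T/C(T)$ is the largest quotient of $T$ without the constituent $L(m)$. Therefore $D$ sends it to the largest such submodule of $DT$, which is $K(DT)$.
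\end{proof}

Let $S$ be simple in $\F$, and let $S(z)$ be $S\otimes\CC(z)$ with the action of $x_0^\pm$ multiplied by $z^{\pm1}$. The normalized $R$-matrix is a $\U\otimes\CC(z)$-linear map
$$R_j:S_j\otimes S(z)\longrightarrow S(z)\otimes S_j$$
which sends $v_j\otimes v$ to $v\otimes v_j$, where $v_j$ and $v$ are highest weight vectors. It is proportional to the operator defined by the universal $R$-matrix. That operator is functorial in the first factor and compatible with tensor products (see \cite{Ka} and \cite[Section 2]{KKKO}). Consequently, for every submodule $K\subset T$,
\begin{equation}\label{nat}
R_1R_2\cdots R_N\,(K\otimes S(z))\subset S(z)\otimes K.
\end{equation}
Here and below we omit identity maps on the other tensor factors.

\subsection{}\label{shifted} In this subsection $\g$ is untwisted. Let $(C_{i,j})_{i,j\in I}$ be the finite Cartan matrix, let $r_i\in\{1,2,3\}$ be the coprime integers such that $(r_iC_{i,j})$ is symmetric, and put $q_i=q^{r_i}$.

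A {\it rational $l$-weight} is a family $\psi=(\psi_i(z))_{i\in I}$ of rational functions which are regular and non-zero at $0$. Its degree is the coweight $\mu(\psi)=\sum\deg(\psi_i)\omega_i^\vee$. The variable $Y_{i,a}$ is identified with the $l$-weight whose $i$-th component is $q_i(1-q_i^{-1}az)/(1-q_iaz)$ and whose other components are $1$. Then
\begin{equation}\label{Aia}
(A_{i,a})_j(z)=q_j^{C_{j,i}}\,\frac{1-q_j^{-C_{j,i}}az}{1-q_j^{C_{j,i}}az}.
\end{equation}
As a monomial, $A_{i,a}$ is $Y_{i,aq^{-r_i}}Y_{i,aq^{r_i}}$ divided by a product of variables $Y_{j,aq^s}$ with $j\neq i$ and $|s|<r_i$.

For a coweight $\mu$, the shifted algebra $\U_\mu$ of \cite{FT} is generated by the coefficients of
$$x_i^\pm(z)=\sum_{r\in\ZZ}x_{i,r}^\pm z^r,\qquad\phi_i^+(z)=\phi_{i,0}^+\exp\Big((q_i-q_i^{-1})\sum_{s>0}h_{i,s}z^s\Big),$$
by those of a series $\phi_i^-(z)\in z^{\langle\mu,\alpha_i\rangle}\U_\mu[[z^{-1}]]$, and by inverses of the leading coefficients of the $\phi_i^\pm(z)$. The relations are Drinfeld's current relations, and $\U_\mu$ has a triangular decomposition. In particular
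\begin{equation}\label{hx}
\phi_{j,0}^+x_{i,r}^+=q_j^{C_{j,i}}x_{i,r}^+\phi_{j,0}^+,\qquad[h_{j,s},x_{i,r}^+]=\frac{[sC_{j,i}]_{q_j}}{s}\,x_{i,r+s}^+.
\end{equation}

We use the following results of \cite[Sections 4 and 5]{H3}. The simple objects of $\Osh$ are the simple highest $l$-weight $\U_{\mu(\psi)}$-modules $L(\psi)$, for $\psi$ rational. They have finite-dimensional weight spaces, and their $l$-weight spaces are the generalized eigenspaces of the $\phi_i^+(z)$. For a dominant monomial $m$, the module $L(m)$ is the one in $\F$. The fusion product of two highest $l$-weight modules of $\Osh$ is a highest $l$-weight module, and its $q$-character is the product of their $q$-characters. It follows that $\delta(S_1,\dots,S_N)\geq0$, with equality exactly when the fusion product of the $S_j$ is simple, for any bracketing.

The simple objects $L^{\mathfrak b}(\psi)$ of $\OO$ are also indexed by the rational $l$-weights, and $\chi_q$ is multiplicative on $\OO$ \cite{HJ}. For a root $\alpha$, let $[-\alpha]$ be the constant $l$-weight attached to $-\alpha$. The next theorem combines the factorization of \cite{N1}, the computation of its constant factor in \cite{N2}, and \cite[Theorem 1.1]{HN}.

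\begin{thm}[Negu\c{t}, Hernandez--Negu\c{t}]\label{borel}
For every rational $l$-weight $\psi$,
$$\chi_q(L^{\mathfrak b}(\psi))=\psi\,\chi(\psi)\,b(\psi),\qquad\text{where}\quad b(\psi)=\prod_{\alpha>0}(1-[-\alpha])^{-\max(0,\langle\mu(\psi),\alpha\rangle)}.$$
\end{thm}

This theorem is needed only for the part of Theorem \ref{main} that concerns $\OO$.

\section{Lattices and $R$-matrices}\label{lat}

In this section $\g$ is arbitrary. We prove \eqref{ineqd} and \eqref{ineqg} in $\F$.

\subsection{} Let $\Aa\subset\CC(z)$ be the local ring at $z=1$, and put $t=z-1$. For $S$ simple in $\F$, let $S_z=S\otimes\Aa\subset S(z)$. By a {\it lattice} we mean a $\U\otimes\Aa$-submodule of a module $V\otimes S_z\otimes W$ with $V,W$ in $\F$. The image in $V\otimes S\otimes W$ of an element $x\in V\otimes S_z\otimes W$ is written $\overline x$.

If $M'\subset M$ are lattices of the same rank, then $M/M'$ is an object of $\F$. We put
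$$[M:M']=\chi_q\big(M/(M'+tM)\big).$$

\begin{lem}\label{index}
Let $M''\subset M'\subset M$ be lattices of the same rank.
\begin{enumerate}
\item[(i)] $[M:M'']\leq[M:M']+[M':M'']$.
\item[(ii)] If $f:E\to M$ is a morphism of lattices, then $f^{-1}(M')$ has the same rank as $E$, and $[E:f^{-1}(M')]\leq[M:M']$.
\item[(iii)] For $V,W$ in $\F$ we have $[V\otimes M\otimes W:V\otimes M'\otimes W]=\chi_q(V)\chi_q(W)[M:M']$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from the right exactness of $Q\mapsto Q/tQ$, and (iii) from the multiplicativity of $\chi_q$. For a finite-dimensional quotient $Q$ of a lattice, the kernel and the cokernel of the $\U$-linear map $t:Q\to Q$ have the same $q$-character. The kernel can only shrink when we pass to a submodule. As $E/f^{-1}(M')$ embeds in $M/M'$, we get (ii).
\end{proof}

\subsection{} The main step is the removal of the first factor.

\begin{prop}\label{step}
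For simple objects $S_1,\dots,S_N$ of $\F$ with $N\geq2$, we have
$$\kappa(S_1,\dots,S_N)\leq\chi(S_1)\,\kappa(S_2,\dots,S_N)+\sum_{j=1}^N\gamma(S_j,S_1)\prod_{k\neq j}\chi(S_k).$$
\end{prop}

\begin{proof}
Put $S=S_1$, $Z=S_2\otimes\cdots\otimes S_N$ and $K=K(S\otimes Z)$. Let $v_j$ be a highest weight vector of $S_j=L(m_j)$. We write $v=v_1$, $v_Z=v_2\otimes\cdots\otimes v_N$ and $m=m_1\cdots m_N$.

\smallskip
{\it Step 1: a sublattice on which the $R$-matrices can be specialized.} Define
\begin{align*}
B_j&=\{x\in S_j\otimes S_z\mid R_jx\in S_z\otimes S_j\}\qquad(2\leq j\leq N),\\
B_1&=\{x\in S\otimes S_z\mid R_1x\in S_z\otimes S\text{ and }\overline{R_1x}=\overline x\}.
\end{align*}
The last condition compares two $\U$-linear maps with values in the same module $S\otimes S$. So each $B_j$ is a lattice. It contains $t^e(S_j\otimes S_z)$ for large $e$, and it contains $v_j\otimes v$. Its image in $S_j\otimes S$ therefore contains $C(S_j\otimes S)$, and
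\begin{equation}\label{Bj}
[S_j\otimes S_z:B_j]\leq m_jm_1\,\gamma(S_j,S)\qquad(1\leq j\leq N).
\end{equation}

Let
$$M_j=S_1\otimes\cdots\otimes S_{j-1}\otimes(S_j\otimes S_z)\otimes S_{j+1}\otimes\cdots\otimes S_N,$$
and let $M_j'\subset M_j$ be obtained by replacing the bracket by $B_j$. With $M_0=S_z\otimes S\otimes Z$, we have $R_j(M_j')\subset M_{j-1}$. Starting from $E_{N+1}=K\otimes S_z\subset M_N$, define by descending induction
$$E_j=\{x\in E_{j+1}\mid R_{j+1}\cdots R_Nx\in M_j'\}.$$
The operator $R_{j+1}\cdots R_N$ maps $E_{j+1}$ into $M_j$. So $[E_{j+1}:E_j]\leq[M_j:M_j']$ by Lemma \ref{index}(ii). Let $\overline E$ be the image of $E_1$ in $K\otimes S$. Parts (i) and (iii) of the lemma, together with \eqref{Bj}, give
\begin{equation}\label{loss}
\chi_q\big((K\otimes S)/\overline E\big)=[E_{N+1}:E_1]\leq mm_1\sum_{j=1}^N\gamma(S_j,S)\prod_{k\neq j}\chi(S_k).
\end{equation}

\smallskip
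{\it Step 2: if $w\in K$ and $w\otimes v\in\overline E$, then $w\in S\otimes K(Z)$.} Write
$$\rho=R_2\cdots R_N:Z\otimes S(z)\longrightarrow S(z)\otimes Z.$$
Choose $x\in E_1$ with $\overline x=w\otimes v$, and put $y=(1\otimes\rho)x$. Then $y\in B_1\otimes Z$, so $R_1y\in M_0$ and $\overline{R_1y}=\overline y$ in $S\otimes S\otimes Z$. By \eqref{nat}, $R_1y$ belongs to $M_0\cap(S(z)\otimes K)=S_z\otimes K$. Hence
\begin{equation}\label{ybar}
\overline y\in S\otimes K.
\end{equation}

Consider the lattice
$$G=\{x'\in Z\otimes S_z\mid\rho x'\in S_z\otimes Z\text{ and }\overline{\rho x'}\in K\}$$
and its image $\overline G$ in $Z\otimes S$. If $f(z)\,v_Z\otimes v\in G$, then $f(1)\,v\otimes v_Z\in K$, and so $f(1)=0$. Since $G$ is the sum of its weight spaces, this shows that $\overline G\subset K(Z\otimes S)$.

Take a basis $(s_p)$ of $S$ and expand $x=\sum s_p\otimes x_p$ and $w=\sum s_p\otimes w_p$. Then $y=\sum s_p\otimes\rho x_p$, so \eqref{ybar} says that each $x_p$ is in $G$. Thus $w_p\otimes v=\overline{x_p}$ is in $K(Z\otimes S)$. By \eqref{cop} we get $(\U^+w_p)\otimes v\subset K(Z\otimes S)$. So $\U^+w_p$ lies in the sum of the weight spaces of $Z$ other than the top. This sum is stable under $\U^-\U^0$, and hence it contains $\U w_p$. Therefore $w_p\in K(Z)$ for all $p$, as claimed.

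\smallskip
{\it Step 3: counting dimensions.} For each monomial $n$, formula \eqref{cop} shows that $w\mapsto w\otimes v$ induces a linear map
$$K_n\longrightarrow\big((K\otimes S)/\overline E\big)_{nm_1}.$$
By Step 2 its kernel lies in $(S\otimes K(Z))_n$. So
$$\chi_q(K)\leq\chi_q(S)\chi_q(K(Z))+m_1^{-1}\chi_q\big((K\otimes S)/\overline E\big).$$
We divide by $m$ and apply \eqref{loss}.
\end{proof}

\subsection{} We also need to control the effect of a change of order.

\begin{lem}\label{swap}
For simple objects $S_1,\dots,S_N$ of $\F$ and $P=\prod_k\chi(S_k)$, we have
$$\kappa(\dots,S_i,S_{i+1},\dots)\leq\kappa(\dots,S_{i+1},S_i,\dots)+P\,\delta(S_i,S_{i+1}).$$
\end{lem}

\begin{proof}
Put $V=S_i\otimes S_{i+1}$, $V'=S_{i+1}\otimes S_i$ and $L=L(m_im_{i+1})$. For a module $W$, write
$$\langle W\rangle=S_1\otimes\cdots\otimes S_{i-1}\otimes W\otimes S_{i+2}\otimes\cdots\otimes S_N.$$
Let $H=K(\langle V\rangle)\cap\langle C(V)\rangle$. The module $K(\langle V\rangle)/H$ embeds in $\langle V/C(V)\rangle$. The surjection $\langle C(V)\rangle\to\langle L\rangle$ has kernel $\langle C(V)\cap K(V)\rangle$ and maps $H$ into $K(\langle L\rangle)$. By the first formula in \eqref{three},
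$$\kappa(\dots,S_i,S_{i+1},\dots)\leq\kappa(\dots,L,\dots)+\delta(S_i,S_{i+1})\prod_{k\neq i,i+1}\chi(S_k).$$
The last product is at most $P$, because each $\chi(S_k)\geq1$. Finally, the surjection $\langle C(V')\rangle\to\langle L\rangle$ is bijective on the top. So the inverse image of $K(\langle L\rangle)$ is contained in $K(\langle V'\rangle)$, and $\kappa(\dots,L,\dots)\leq\kappa(\dots,S_{i+1},S_i,\dots)$.
\end{proof}

\begin{prop}\label{fd}
The inequalities \eqref{ineqd} and \eqref{ineqg} hold in $\F$.
\end{prop}

\begin{proof}
By Lemma \ref{dual}, the sum in Proposition \ref{step} is at most $P\sum_{j\geq1}\kappa(S_1,S_j)$. An induction on $N$, starting from the trivial case $N=2$, gives
$$\kappa(S_1,\dots,S_N)\leq P\Big(\sum_{i<j}\kappa(S_i,S_j)+\sum_{k\leq N-2}\kappa(S_k,S_k)\Big).$$
Applying this to $(S_N,\dots,S_1)$ and using Lemma \ref{dual}, we get \eqref{ineqg}.

The order of the factors can be reversed by adjacent transpositions, each pair being exchanged once. So Lemmas \ref{swap} and \ref{dual} give
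$$\kappa(S_1,\dots,S_N)\leq\gamma(S_1,\dots,S_N)+P\sum_{i<j}\delta(S_i,S_j).$$
As $\delta\leq\gamma+\kappa$, we obtain
$$\delta(S_1,\dots,S_N)\leq2\gamma(S_1,\dots,S_N)+P\sum_{i<j}\delta(S_i,S_j).$$
Now \eqref{ineqd} follows from \eqref{ineqg} and from the inequality $\gamma\leq\delta$ for two factors.
\end{proof}

\section{Reduction to finite-dimensional modules}\label{red}

In this section $\g$ is untwisted. The {\it order} of a rational $l$-weight $\psi$ at $(i,a)$ is the order of vanishing of $\psi_i(z)$ at $z=a^{-1}$, which is negative at a pole.

\subsection{} The first lemma is a form of a known property of the Drinfeld currents (see \cite{MY}). We prove it for the shifted algebras.

\begin{lem}\label{support}
Let $V=L(\psi)$, and let $V_\xi$, $V_{\xi'}$ be two of its $l$-weight spaces. Let $X(z)=\sum X_rz^r$ be the component of $x_i^+(z)$ in $H=\mathrm{Hom}(V_\xi,V_{\xi'})$. If $X(z)\neq0$, there is $a\in\CC^*$ such that $\xi'=\xi A_{i,a}$ and $(1-az)^{\dim H}X(z)=0$.
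\end{lem}

\begin{proof}
Each operator $\mathrm{ad}(h_{j,s})$ has a single eigenvalue on $H$, namely the difference of the eigenvalues of $h_{j,s}$ on $V_{\xi'}$ and on $V_\xi$. Let $a$ be the eigenvalue of $\theta=\mathrm{ad}(h_{i,1})/[2]_{q_i}$, and let $e=\dim H$. By \eqref{hx} we have $X_{r+1}=\theta X_r$. So the coefficient of $z^r$ in $(1-az)^eX(z)$ is $(\theta-a)^eX_{r-e}=0$. As $X(z)\neq0$, this also shows that $a\neq0$.

On the span of the $X_r$ we have $\mathrm{ad}(h_{j,s})=s^{-1}[sC_{j,i}]_{q_j}\theta^s$, so its eigenvalue is $s^{-1}[sC_{j,i}]_{q_j}a^s$. With the first relation in \eqref{hx}, this gives
$$\xi'_j(z)/\xi_j(z)=q_j^{C_{j,i}}\exp\Big(\sum_{s>0}\big(q_j^{sC_{j,i}}-q_j^{-sC_{j,i}}\big)\frac{(az)^s}{s}\Big),$$
which is \eqref{Aia}.
\end{proof}

Part (i) of the next proposition can also be read from the residue description of simple modules in \cite{N1,HN}. It is related to the formula for upper $q$-characters in \cite[Section 5]{H1}.

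\begin{prop}\label{loc}
{\rm(i)} If $\psi$ and $\psi'$ have the same order at every point of $\Omega$, then $\chi(\psi)|_\Omega=\chi(\psi')|_\Omega$.

{\rm(ii)} Suppose that $L(\psi)$ has finite dimension $d$. Let $u$ be an $l$-weight with polynomial components such that $(1-az)^{d^2}$ divides $u_i$. Then $A_{i,a}^{-1}$ does not occur in $\chi(\psi u)$.
\end{prop}

\begin{proof}
Let $u$ be any $l$-weight with polynomial components. There is a shift morphism $\U_{\mu(\psi u)}\to\U_{\mu(\psi)}$, as in \cite{FT}, given by
$$x_i^+(z)\mapsto u_i(z)x_i^+(z),\qquad x_i^-(z)\mapsto x_i^-(z),\qquad\phi_i^\pm(z)\mapsto u_i(z)\phi_i^\pm(z).$$
Indeed, this substitution multiplies both sides of each current relation by the same polynomial.

Let $V'$ be the pullback of $V=L(\psi)$. Since the $x_{i,r}^-$ are unchanged, $V'$ is generated by the highest weight vector $v$, whose $l$-weight is now $\psi u$. Moreover $V'_{\xi u}=V_\xi$ for every $\xi$. So $L(\psi u)=V'/J$, where $J$ is the maximal proper submodule of $V'$.

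Let $w\in V_\xi$, and suppose that the weight of $w$ is that of $v$ minus a sum of $n$ simple roots. For $\mathbf i=(i_1,\dots,i_n)\in I^n$, define a formal distribution $f_{\mathbf i}$ by
$$x_{i_1}^+(z_1)\cdots x_{i_n}^+(z_n)\,w=f_{\mathbf i}(z_1,\dots,z_n)\,v\quad\text{in }V,$$
and put $u_{\mathbf i}=u_{i_1}(z_1)\cdots u_{i_n}(z_n)$. By the triangular decomposition and the simplicity of $V$,
$$w=0\iff f_{\mathbf i}=0\text{ for all }\mathbf i,\qquad\qquad w\in J\iff u_{\mathbf i}f_{\mathbf i}=0\text{ for all }\mathbf i.$$
Insert the projections onto the $l$-weight spaces between the currents and apply Lemma \ref{support}. We find that $f_{\mathbf i}$ is a finite sum of distributions $f_{\mathbf i,\mathbf a}$, indexed by sequences $\mathbf a=(a_1,\dots,a_n)$ such that $\xi=\psi\prod_kA_{i_k,a_k}^{-1}$. For each $k$, the distribution $f_{\mathbf i,\mathbf a}$ is killed by a power of $1-a_kz_k$. If $V$ has finite dimension $d$, the exponent $d^2$ suffices. In particular every $l$-weight of $V$ has the form $\xi=\psi A$ with $A\in\A$.

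Under the hypotheses of (ii), suppose that $(i,a)\in\supp A$. Then for each $f_{\mathbf i,\mathbf a}$ we have $(i_k,a_k)=(i,a)$ for some $k$, so $u_{\mathbf i}f_{\mathbf i,\mathbf a}=0$. Thus $V_{\psi A}\subset J$, which proves (ii).

Suppose instead that $u$ has order $0$ at every point of $\supp A$. The $\CC[z_1,\dots,z_n]$-module generated by the $f_{\mathbf i,\mathbf a}$ is finite-dimensional. It is supported at the points $(a_1^{-1},\dots,a_n^{-1})$, where $u_{\mathbf i}$ does not vanish, so $u_{\mathbf i}$ acts on it invertibly. Hence $J\cap V_{\psi A}=0$, and $A$ has the same coefficient in $\chi(\psi)$ and in $\chi(\psi u)$. Under the hypothesis of (i) we can write $\psi u=\psi'u'$, where $u$ and $u'$ are polynomial and have order $0$ on $\Omega$. This proves (i).
\end{proof}

\subsection{} We now construct finite-dimensional modules with prescribed orders. For $k\geq1$, the dominant monomial
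$$W_{i,b}^{(k)}=Y_{i,bq_i}Y_{i,bq_i^3}\cdots Y_{i,bq_i^{2k-1}}$$
has $i$-th component $q_i^k(1-bz)/(1-bq_i^{2k}z)$. So it has order $1$ at $(i,b)$, order $-1$ at $(i,bq_i^{2k})$, and order $0$ elsewhere.

\begin{lem}\label{approx}
For a rational $l$-weight $\psi$ and a finite set $\Omega$, there is a dominant monomial with the same orders as $\psi$ on $\Omega$.
\end{lem}

\begin{proof}
Let $(i,a)\in\Omega$. The monomials $W_{i,a}^{(k)}$ and $W_{i,aq_i^{-2k}}^{(k)}$ have orders $1$ and $-1$ at $(i,a)$. Since $q$ has infinite order, for large $k$ they have order $0$ on the rest of $\Omega$. Take a suitable product of such monomials.
\end{proof}

This lemma is enough for Theorem \ref{ineq}, but not for Theorem \ref{local}. The products of the resulting modules may fail to be simple because of variables outside $\Omega$, and then Theorem \ref{her} does not apply. We remove those variables by multiplying by high powers of the $W_{i,b}^{(k)}$. This is in the spirit of the truncated $q$-characters of \cite{HL} and of Qin's freezing operators \cite{Q,FQ}.

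\begin{prop}\label{transfer}
Let $\psi_1,\dots,\psi_N$ be rational $l$-weights and let $\Omega\subset I\times\CC^*$ be finite. There are dominant monomials $m_1,\dots,m_N$ such that, for every non-empty $J\subset\{1,\dots,N\}$,
$$\bigotimes_{j\in J}L(m_j)\text{ is simple}\iff\delta\big((L(\psi_j))_{j\in J}\big)\big|_\Omega=0.$$
\end{prop}

\begin{proof}
By Lemma \ref{approx}, choose dominant monomials $n_j$ with the same orders as $\psi_j$ on $\Omega$. For a finite set $\Sigma\subset\CC^*$ of elements which are distinct modulo $q^\ZZ$, and an integer $\ell$, put
$$\mathcal Y=\{Y_{i,cq^s}\mid c\in\Sigma,\ |s|\leq\ell\},\qquad\Omega'=\{(i,cq^s)\mid c\in\Sigma,\ |s|\leq\ell-r_i\},$$
where $i\in I$ and $s\in\ZZ$. We take $\Sigma$ and $\ell$ so large that $\Omega\subset\Omega'$ and that the $n_j$ only involve variables in $\mathcal Y$.

\smallskip
{\it Step 1: if $m$ only involves variables in $\mathcal Y$, if $A\in\A$ and if $mA$ is dominant, then $\supp A\subset\Omega'$.} The argument is that of \cite[Section 4.2]{H1}. Fix a class $cq^\ZZ$ which occurs in $\supp A$, taking $c\in\Sigma$ if this is possible. Choose $(i,cq^s)\in\supp A$ with $s+r_i$ maximal. For $(j,cq^p)\in\supp A$, a variable with positive exponent in $A_{j,cq^p}^{-1}$ has the form $Y_{k,cq^{p'}}$ with $p'<p+r_j\leq s+r_i$. So $Y_{i,cq^{s+r_i}}$ has a negative exponent in $A$, and it must occur in $m$. Hence $c\in\Sigma$ and $s+r_i\leq\ell$. In the same way, the minimum of $s-r_i$ is at least $-\ell$.

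\smallskip
{\it Step 2: construction of the $m_j$.} For $(i,b)\in\Omega'\setminus\Omega$ with $b=cq^s$ and $c\in\Sigma$, let $k\geq1$ be the largest integer such that $s+(2k-1)r_i\leq\ell$. Then $W_{i,b}^{(k)}$ only involves variables in $\mathcal Y$. Its pole $(i,cq^{s+2kr_i})$ is outside $\Omega'$, because $s+2kr_i>\ell-r_i$.

Let $W$ be the product of these monomials over $\Omega'\setminus\Omega$. On $\Omega'$ it has the same orders as the polynomial $l$-weight $u$ given by
$$u_i(z)=\prod_{b\,:\,(i,b)\in\Omega'\setminus\Omega}(1-bz).$$
A subscript $J$ will denote a product over $j\in J$. Choose an integer $e$ with $e\geq(\dim L(n_J))^2$ for all $J$, and put $m_j=n_jW^e$. For non-empty $J$ we have
\begin{equation}\label{chain}
\chi(m_J)|_{\Omega'}=\chi(n_Ju^{e|J|})|_{\Omega'}=\chi(n_Ju^{e|J|})|_\Omega=\chi(\psi_J)|_\Omega.
\end{equation}
The first and third equalities follow from Proposition \ref{loc}(i), and the second from Proposition \ref{loc}(ii).

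\smallskip
{\it Step 3: conclusion.} Applying \eqref{chain} to $J$ and to its one-element subsets, we get
$$\delta\big((L(m_j))_{j\in J}\big)\big|_{\Omega'}=\delta\big((L(\psi_j))_{j\in J}\big)\big|_\Omega.$$
If $\bigotimes_{j\in J}L(m_j)$ is simple, the left side is zero. Otherwise this tensor product has a constituent $L(m_JA)$ with $1\neq A\in\A$, and $A$ occurs in its excess. By Step 1 we have $\supp A\subset\Omega'$, so the left side is not zero.
\end{proof}

\section{End of the proofs of the main theorems}\label{end}

We write $S_j=L(\psi_j)$ and $\psi=\psi_1\cdots\psi_N$.

\begin{proof}[Proof of Theorem \ref{ineq}]
The lower bound follows from the non-negativity of the excess and the identity
$$\delta(S_1,\dots,S_N)=\delta(S_i,S_j)\prod_{k\neq i,j}\chi(S_k)+\delta\big(L(\psi_i\psi_j),(S_k)_{k\neq i,j}\big).$$
The upper bounds in $\F$ are Proposition \ref{fd}.

It remains to prove \eqref{ineqd} in $\Osh$. Fix $A\in\A$ and let $\Omega=\supp A$. By Lemma \ref{approx}, choose dominant monomials $m_j$ with the same orders as $\psi_j$ on $\Omega$. Orders add under products. So by Proposition \ref{loc}(i), replacing each $\psi_j$ by $m_j$ does not change the restriction to $\Omega$ of either side of \eqref{ineqd}. The inequality between the coefficients of $A$ now follows from Proposition \ref{fd}.
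\end{proof}

\begin{proof}[Proof of Corollary \ref{first}]
The excess is symmetric in its arguments, so we may assume that $S_3,\dots,S_N$ are real. Put $\delta=\delta(S_1,\dots,S_N)$ and $\delta_{ij}=\delta(S_i,S_j)$. Decomposing $q$-characters into simple ones gives
$$\delta=\sum_{A\neq1}c(A)\,A\,\chi(\psi A),\qquad\delta_{ij}=\sum_{A\neq1}c_{ij}(A)\,A\,\chi(\psi_i\psi_jA).$$
So the two sets in the corollary generate the same ideals of the monoid $\A$ as the monomials of $\delta$ and of $\sum\delta_{ij}$ respectively. By Theorem \ref{ineq} we have $\delta_{ij}\leq\delta\leq3P\sum_{k<l}\delta_{kl}$. Hence these two ideals are equal, and they have the same minimal elements. If $A$ is one of these, its coefficient is $c(A)$ in $\delta$, and $c_{ij}(A)$ in both $\delta_{ij}$ and $P\delta_{ij}$. This gives the bounds on $c(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
The ``only if'' part follows from the lower bound in Theorem \ref{ineq}. For the converse we may assume that $\Omega$ is finite, since every monomial has finite support. Take $m_1,\dots,m_N$ as in Proposition \ref{transfer}. If $\delta(S_i,S_j)|_\Omega=0$ for all $i<j$, then every $L(m_i)\otimes L(m_j)$ with $i<j$ is simple. By Theorem \ref{her}, $L(m_1)\otimes\cdots\otimes L(m_N)$ is simple. By Proposition \ref{transfer} again, $\delta(S_1,\dots,S_N)|_\Omega=0$.
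\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $\Osh$, apply Theorem \ref{local} with $\Omega=I\times\CC^*$.

In $\OO$, the module $L^{\mathfrak b}(\psi)$ is a subquotient of $\bigotimes_jL^{\mathfrak b}(\psi_j)$. By Theorem \ref{borel}, this tensor product is therefore simple if and only if
$$\prod_j\chi(\psi_j)\prod_jb(\psi_j)=\chi(\psi)\,b(\psi).$$
Since $q$ has infinite order, no non-trivial Laurent monomial in the $Y_{i,a}$ is a constant $l$-weight. So the $A_{i,a}^{-1}$ and the $[-\alpha_i]$ are independent variables. Setting either family equal to $0$, we see that the identity above is equivalent to the two identities
$$\prod_j\chi(\psi_j)=\chi(\psi),\qquad\prod_jb(\psi_j)=b(\psi).$$
By Theorem \ref{local}, the first holds if and only if it holds for all pairs. The second says that, for each positive root $\alpha$, the integers $p_j=\langle\mu(\psi_j),\alpha\rangle$ satisfy
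$$\sum_j\max(0,p_j)=\max\Big(0,\sum_jp_j\Big).$$
This means that $p_ip_j\geq0$ for all $i<j$, which is again the same condition for all pairs.
\end{proof}

\section{Discussion}\label{disc}

The following example shows that the factor $P$ cannot be dropped from \eqref{ineqd}, and that Corollary \ref{first} only holds for minimal elements.

\begin{ex}
Let $\g=\widehat{\mathfrak{sl}}_2$, $V_k=L(Y_{1,q^{2k}})$ and $a_k=A_{1,q^{2k+1}}^{-1}$, so that $\chi(V_k)=1+a_k$. The $V_k$ are real, and
$$\delta(V_0,V_1)=a_0,\quad\delta(V_1,V_2)=a_1,\quad\delta(V_0,V_2)=0,$$
while $\delta(V_0,V_1,V_2)=a_0+a_1+a_0a_1+a_0a_2$. For the four factors $V_0,\dots,V_3$ we have $c(a_0a_2)\neq0$, although all the $c_{ij}(a_0a_2)$ vanish.
\end{ex}

We do not know whether the terms $\delta(S_k,S_k)$ and $\gamma(S_k,S_k)$ can be omitted from Theorem \ref{ineq}. For untwisted $\g$, Theorem \ref{local} gives a weaker statement with no reality assumption: the minimal supports of the monomials of $\delta(S_1,\dots,S_N)$ are those of $\sum_{i<j}\delta(S_i,S_j)$.

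Finally we comment on Theorem \ref{her}, which is used once, in the proof of Theorem \ref{local}. Section 6 of the arXiv version of \cite{H1} asserts that if $S_i\otimes S_j$ is simple, then a morphism $(S_j)_+\otimes S_i\to S_i\otimes(S_j)_+$ is surjective. This intermediate assertion fails for $\widehat{\mathfrak{sl}}_2$ with $\ell=2$, $S_i=V_0$ and $S_j=L(Y_{1,1}Y_{1,q^2})$. Indeed $S_i\otimes S_j$ is simple \cite{CP}, but $(S_j)_+=V_1$, and the four-dimensional modules $V_1\otimes V_0$ and $V_0\otimes V_1$ are not isomorphic. The later paper \cite{H2} handles this step differently, by passing to quotients. We quote Theorem \ref{her} from there as a published result, and we have not verified it independently. When at most two of the factors are not real it is not needed: Theorem \ref{local} then follows by restricting \eqref{ineqd} to $\Omega$, and Theorem \ref{main} follows as above.

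\end{document}
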